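\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Non-uniqueness and loss of energy in the infinite-volume dynamics of a homogeneous classical gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study Newton's equations for infinitely many particles in three dimensions, interacting as hard spheres or through a finite-range potential with a singular repulsive core. We show that a translation-invariant initial state need not determine its evolution, even if it is ergodic, the velocities are bounded and the particles are far apart. For almost every configuration of such a state, the dynamics in growing cubes has no limit. Two of its subsequential limits conserve the energy density, split into finite clusters, and have different velocity distributions. The state can be chosen locally absolutely continuous and, for hard spheres, of finite specific entropy. We also construct a homogeneous solution with elastic collisions only, which loses all its energy in finite time.
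\end{abstract}

\section{Introduction}

Statistical mechanics describes bulk matter by infinitely extended systems. For a classical gas, the equations of motion are
\begin{equation}
\label{eq_newton}
\ddot q_i = -\sum_{j \ne i} \nabla_{q_i} U(|q_i-q_j|), \quad q_i \in \mathbb{R}^d, \quad i = 1,2,\ldots
\end{equation}
It has long been known that a configuration can have several solutions, because energy may arrive from infinity~\cite{lanford75,alexander}. The usual remedy is to keep the particles of a large bounded region, solve the finite system, and let the region grow. One expects that the limit exists for almost every configuration of a reasonable initial state, and that it inherits the conservation laws.

In thermal equilibrium, the infinite dynamics has been constructed in any dimension~\cite{sinai,lanford75,mpp,alexander}. Out of equilibrium, existence and uniqueness were proved on the line~\cite{lanford68,df}, in the plane~\cite{fd,bcm12}, and for bounded potentials in three dimensions~\cite{cmp}; see the review in the appendix of~\cite{bcm15}. For singular interactions in three dimensions, the most general result we know is due to Siegmund-Schultze~\cite{ss}. He proved, for a wide class of potentials, that solutions exist for almost every configuration of any translation-invariant state with finite energy density. His compactness argument leaves three questions, which to our knowledge have remained open. Are such homogeneous solutions unique? Do the finite-volume solutions converge? Is the energy density conserved?

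We answer all three questions in the negative, for hard spheres and for potentials such as the truncated Lennard-Jones one. Our main result, Theorem~\ref{th_main}, provides an ergodic state with bounded velocities and with distances between particles larger than any prescribed number. With probability one, its dynamics in the cubes $[-n,n]^3$ has two different limit points as $n \to \infty$. Both are homogeneous solutions that conserve energy and consist of finite non-interacting clusters. They have different one-particle velocity distributions, so the ambiguity survives averaging. Theorem~\ref{th_energy} provides another homogeneous solution, in which all particles start with the same speed and are at rest after a finite time.

The reason behind both results is a comparison of scales. At a fixed density, $2^k$ particles fill a region of size $2^{k/d}$. If their energy is passed to one particle, its speed is of order $2^{k/2}$. The time needed to run through all scales is then of order
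\begin{equation}
\label{eq_sum}
\sum_{k} 2^{k/d-k/2},
\end{equation}
which is finite exactly when $d \ge 3$. The possibility of such a concentration of energy was pointed out by Fritz and Dobrushin~\cite{fd}, with a model that is not Hamiltonian. We realize it by Newtonian collisions at positive density. The resulting fast particles then carry a signal from infinity through a hierarchy of gates, each of which reverses the signal.

Several ingredients have predecessors. Transfer of energy from one particle to many resting ones, combined with time reversal, was used in~\cite{dx} to obtain non-uniqueness for macroscopic equations. Logical gates made of colliding balls go back to Fredkin and Toffoli~\cite{ft}. Infinite sequences of events with no first one underlie the non-uniqueness examples for point masses~\cite{pl}, transport equations~\cite{depauw} and sticky particles~\cite{bn}.

Section~\ref{sec_model} specifies the model and the one type of collision that we use. Section~\ref{sec_tree} arranges these collisions into trees, and Section~\ref{sec_energy} deduces the loss of energy. Gates are built in Section~\ref{sec_gate} and lead to the main theorem in Section~\ref{sec_main}. Section~\ref{sec_disc} describes what remains open. The Appendix contains the geometric construction of the trees.

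\section{Model}\label{sec_model}

We work in $\mathbb{R}^3$ with particles of unit mass. They are either hard spheres of diameter one, or obey (\ref{eq_newton}) with a potential $U \in C^2(0,\infty)$ such that
\begin{equation}
\label{eq_U}
U(r) = 0 \ \textrm{ for } r \ge 1, \qquad
rU'(r) \le -\gamma U(r) < 0 \ \textrm{ for } r \le r_0,
\end{equation}
with some $\gamma, r_0 > 0$. Smoothly truncated inverse powers and Lennard-Jones potentials satisfy (\ref{eq_U}).

\begin{definition}
A \textit{solution} on $[0,T]$ is a countable family of trajectories that satisfy the equations of motion, with finitely many of them visiting each bounded set. For hard spheres, the motion consists of free flights and binary elastic collisions. A \textit{cluster} is a connected component of the graph joining the particles that interact at some time. A \textit{homogeneous solution} is a random solution whose law is invariant under spatial translations. Its \textit{energy density} is the mean energy per unit volume.
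\end{definition}

Ergodicity will always refer to spatial translations.

\begin{definition}
Given an initial configuration and $n \in \mathbb{N}$, the \textit{finite-volume solution} $\xi^{(n)}$ is the motion in empty space of the particles that start in the cube $[-n,n]^3$.
\end{definition}

For hard spheres we use $\xi^{(n)}$ only when all its collisions are binary and non-grazing, so that it is uniquely defined.

\subsection{Right-angle collisions}

Up to time reversal, all collisions in our constructions are of the following kind.

\begin{lemma}\label{lem_coll}
There are constants $V_0$ and $C_U$, depending on the interaction, with the following property. Let $v,v'$ be orthonormal vectors, and let a projectile move with velocity $Vv$, where $V \ge V_0$. One can place a target at rest, at a distance $b \le 1$ from the line of flight in the direction $v'$, so that the outgoing velocities are
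\begin{equation}
\label{eq_out}
\tfrac{1}{2} V(v+v') \quad \textrm{and} \quad \tfrac{1}{2} V(v-v').
\end{equation}
The interaction lasts at most $C_U/V$. During this time both particles stay within distance $C_U$ of the point where the projectile came into range.
\end{lemma}

\begin{proof}
For hard spheres take $b = 1/\sqrt{2}$. For a potential, the relative position $y$ satisfies $|\dot y|^2+4U = V^2$ and
\[
\frac{d^2}{dt^2}\frac{|y|^2}{2} = |\dot y|^2-2|y|\,U'(|y|).
\]
For $|y| \le r_0$, the right-hand side is at least $\min(1,\gamma/2)V^2$ by (\ref{eq_U}). For $|y| \ge r_0$, it is at least $V^2/2$ if $V_0$ is large. Hence $y$ spends a single time interval of length $O(1/V)$ in the unit ball. The speeds are $O(V)$ because $U$ is bounded below, and this gives the bound on distances.

It also follows that the outgoing relative velocity depends continuously on $b \in [0,1]$. It has length $V$, lies in the plane of $v$ and $v'$, and equals $-Vv$ for $b = 0$ and $Vv$ for $b = 1$. So it equals $\pm Vv'$ for some $b$. Since the center of mass has velocity $Vv/2$, we obtain (\ref{eq_out}).
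\end{proof}

From now on the unit of time is chosen so that $V_0 = 1$.

\section{Collision trees}\label{sec_tree}

Each outgoing particle in (\ref{eq_out}) has speed $V/\sqrt{2}$ and can hit a new target. Repeating this produces a binary \textit{tree of level $K$}. Its root is an edge of level $K$. Every edge of level $k \ge 1$ ends at a node, where its two children of level $k-1$ begin. Edges of level zero are called leaves, and edges with a common node are called adjacent.

An edge $e$ of level $k$ is a segment $x_e+[0,\ell_e]v_e$ with $|v_e| = 1$, along which a particle flies at speed $2^{k/2}$. For $k \ge 1$, the particle comes into range of a target at the end of this segment. By Lemma~\ref{lem_coll}, a child $e'$ starts at
\begin{equation}
\label{eq_child}
x_{e'} = x_e+\ell_e v_e+c_{e'}, \quad |c_{e'}| \le C_U,
\end{equation}
where $c_{e'}$ does not depend on the lengths of the edges. We extend the root backwards to a half-line.

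The directions are fixed by the following rule. An edge of even level has one of twelve \textit{types}, consisting of a direction $v \in \{\pm e_1,\pm e_2,\pm e_3\}$ and a coordinate axis $\mathbb{R}v'$ perpendicular to $v$. Its children have the diagonal directions $(v \pm v')/\sqrt{2}$. They split in the same plane, so that the four grandchildren have the directions
\begin{equation}
\label{eq_fork}
v', \quad v, \quad v, \quad -v'.
\end{equation}
We call these seven edges a \textit{fork}, with one entry, two diagonals and four exits. The axis in the type of each exit is the normal to the plane of the fork. Thus consecutive forks lie in perpendicular planes. A tree of odd level is a branch of a tree of even level.

Only the lengths remain free. They can be chosen so that the tree avoids itself and occupies a volume proportional to the number of its leaves.

\begin{proposition}\label{prop_tree}
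There are absolute constants $C$, $\delta > 0$ and $\lambda > 1$ with the following property. For all sufficiently large $\Lambda$ and all $K \ge 1$, there is a tree of level $K$ such that:
\begin{itemize}
\item[(i)] edges of level $1 \le k < K$ have lengths between $\Lambda 2^{k/3}/4$ and $7\Lambda 2^{k/3}$, and leaves have length $4\tau$, where $\tau = 60\Lambda$;
\item[(ii)] any ball of radius $\Lambda 2^{k/3}$ meets at most $C$ edges of level $k$;
\item[(iii)] two non-adjacent edges of levels at least $k$ are at distance at least $\delta\Lambda\lambda^k$.
\end{itemize}
\end{proposition}

The proof is given in the Appendix. By (i), the tree without its root lies in the ball of radius
\begin{equation}
\label{eq_R}
R_K = C\Lambda 2^{K/3}
\end{equation}
around the end of the root. We call this point the center of the tree. The next statement shows that the tree describes an actual motion.

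\begin{proposition}\label{prop_dyn}
Let $\Lambda$ be large. Put all targets of the tree at rest, and let a particle of speed $2^{K/2}$ reach the end of the root at time $0$. Until time $4\tau$, the only interactions are the prescribed collisions. Those at the ends of edges of level $k$ are over by time $C\Lambda 2^{-k/6}$, and all are over by time $\tau$. For $2\tau \le t \le 4\tau$, the $2^K$ particles move along the leaves at unit speed, at mutual distances at least $\delta\Lambda$.
\end{proposition}

\begin{proof}
By (i) and Lemma~\ref{lem_coll}, an edge of level $1 \le j < K$ and the collision at its end take a time at most $7\Lambda 2^{-j/6}+C_U2^{-j/2}$. Summing over $j \ge k$ gives the time bounds.

Assign a flying particle to its edge. Assign a resting target, and both particles during a collision, to the edge that ends there. Every particle is within distance $C_U$ of its edge, so particles of non-adjacent edges are far apart by (iii). Two particles of the same edge are a projectile and its target.

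Now consider the three edges at a node. A particle that rests or collides at the end of a child edge is at a distance of order $\Lambda$ or more from the other two edges. If a particle is flying along a child edge, the parent edge is already empty. The remaining case is that of two particles flying along the two children. They are the outgoing pair of one collision, and they move apart. For two such leaves the distance exceeds $\tau$ after time $2\tau$, and we may assume $\delta < 1$.
\end{proof}

\begin{definition}
An \textit{absorber} of level $K$ is the set of resting targets of the tree. A \textit{source} of level $K$ with emission time $t_* \in [2\tau,4\tau]$ is the configuration of Proposition~\ref{prop_dyn} at time $t_*$, with all velocities reversed.
\end{definition}

A source starts with $2^K$ particles of unit speed. By reversibility, at time $t_*$ one of them leaves along the root with speed $2^{K/2}$, and all others stay at rest from then on. In both sources and absorbers, the initial distances are at least $\delta\Lambda/2$.

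\section{Loss of energy}\label{sec_energy}

Neither the emission time nor the mean density of a source depends on its level. We can therefore let the level go to infinity.

\begin{theorem}[Loss of energy]\label{th_energy}
For every $D > 1$ there are $T > 0$ and an ergodic homogeneous solution of positive density, defined for all $t \ge 0$, with the following properties.
\begin{itemize}
\item[(a)] Initially, all speeds are equal to one and all distances are at least $D$.
\item[(b)] Every particle has finitely many collisions, and the speeds are uniformly bounded on $[0,t]$ for each $t < T$.
\item[(c)] All particles are at rest and out of range of each other for $t \ge T$.
\end{itemize}
It is an ergodic component of a limit in law of randomly translated finite solutions.
\end{theorem}

\begin{proof}
Fix a large $\Lambda$ with $\delta\Lambda \ge 2D$ and set $T = 2\tau$. Take the source of level $K$ with emission time $T$, and choose its center uniformly in the ball of radius $2R_K$ around the origin. Describe the tree by the points $x_e$ of its edges other than the root. Mark each point with the level, direction, length and time of flight of the edge, and with the data of the collisions at its ends.

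For each level, the marks lie in a compact set, and by (i) and (ii) the number of points in a bounded set is bounded uniformly in $K$. Hence a subsequence of these marked point processes converges in law. The limit is translation invariant because $R_K \to \infty$. Its leaves have positive density because $2^K/R_K^3$ does not depend on $K$. The probability that an edge of level at least $k$ comes near a given bounded set is $O(2^{-2k/3})$, uniformly in $K$. So the motion in bounded sets converges as well.

The limit is a family of trees in which every edge has a parent. Properties (i)--(iii) persist, and by (ii) and (iii) only finitely many edges meet a bounded set. The argument of Proposition~\ref{prop_dyn} shows that the prescribed motion is a solution for $t < T$. Edges of level $k$ are used only after time $T-C\Lambda 2^{-k/6}$, which gives the bound on speeds. Every collision ends strictly before $T$, since it is followed by a flight along a parent edge.

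At each collision, a particle either stops for good or passes to the parent edge. Every edge of level $k$ carries exactly one particle, which started within distance $R_k$ of it. By (ii), the particles that reach level $k$ have density $O(2^{-k})$. Thus the particles that never stop have density zero, and by translation invariance there are almost surely none. Every particle therefore comes to rest before $T$, at the position of a target, and the solution extends to all $t \ge T$ as stated.

These almost sure properties pass to almost every ergodic component. We choose a component of positive density.
\end{proof}

Reflecting this solution in time about $T$ gives a second continuation, in which the energy returns from infinity. One might hope to exclude such behavior by requiring conservation of energy, or by admitting only limits of finite-volume solutions. The next two sections show that uniqueness fails even under both requirements.

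\section{Gates and modules}\label{sec_gate}

We now fix a large $\Lambda$ and an exponent $1 < \alpha < 3/2$. Constants $C$ may depend on them, but not on $k$ or on the large parameter $A$ that defines the scales
\[
L_k = A\,2^{k/3}, \quad k = 0,1,2,\ldots
\]
Let $K_k$ be the largest even integer with $2^{K_k/2} \le L_k^\alpha$. A \textit{signal} of level $k$ is a particle of speed $2^{K_k/2}$. By (\ref{eq_R}), trees of level at most $K_k+2$ have radius at most $u_k/10$, where $u_k = CL_k^{2\alpha/3}$. We set
\[
w_k = 4u_k, \qquad \theta_k = CL_k^{1-\alpha}, \qquad t_k = 2\tau+\sum_{j > k}\theta_j,
\]
where the constant in $\theta_k$ is specified in the proof of Proposition~\ref{prop_gate}. By the choice of $\alpha$, the sums
\begin{equation}
\label{eq_small}
\eta = \sum_{k \ge 0}\frac{w_k}{L_k} = O(A^{2\alpha/3-1}), \qquad
\sum_{k \ge 0}\theta_k = O(A^{1-\alpha})
\end{equation}
are as small as we wish. In particular, $2\tau \le t_k \le 3\tau$.

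\subsection{Gates}

Let $k \ge 1$ and write $u = u_k$. A \textit{gate} of level $k$ centered at the origin has the following parts, whose positions are given up to errors $O(C_U)$:
\begin{itemize}
\item a source of level $K_{k-1}+2$ at $(0,-2u,0)$, which emits in the direction $e_2$ at time $t_k$;
\item a resting particle at $(0,-u,0)$, called the \textit{switch}, and two targets at $(\pm u,0,0)$;
\item an absorber of level $K_{k-1}+2$ at $(0,u,0)$, two of level $K_{k-1}$ at $(\pm u,u,0)$, and two of level $K_k-1$ at $(\pm u,-u,u)$.
\end{itemize}
The gate has two modes of operation.

\textit{No signal arrives.} The emitted particle hits the switch, and the two outgoing particles hit the two targets. These collisions form a fork in the plane $x_3 = 0$. The exits with direction $e_2$ enter the absorbers at $(\pm u,u,0)$. The other two exits are signals of level $k-1$ with directions $\pm e_1$. We slide the targets along the diagonals so that both signals move exactly along the $x_1$-axis. In this mode we call the gate \textit{active}.

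\textit{A signal arrives first.} A signal of level $k$ comes in the direction $e_3$ along the \textit{input line}, which passes the switch at the distance given by Lemma~\ref{lem_coll} with $v' = e_1$. The signal and the switch leave in the directions $(\pm 1,0,1)$ and enter the absorbers at $(\pm u,-u,u)$. The emitted particle finds no switch and enters the absorber at $(0,u,0)$. The gate sends no signals.

The exact positions are determined in the order of this description. Each tree is oriented by a symmetry of the cube, and each absorber is translated so that its root lies on the line of the arriving particle. The gate lies in the ball of radius $3u$ around its center. From the coordinates, each flight stays at a distance of order $u$ from the parts that it is not meant to reach.

\subsection{Modules}

We next connect the gates, keeping the signals inside thin empty slabs. Let $a_k = L_k$ for $k = 0,1,2$, and define
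\[
a_{k+2} = 2a_{k-1}+w_k \quad (k \ge 1), \qquad
Q_k = [-a_{k+2},a_{k+2}] \times [-a_{k+1},a_{k+1}] \times [-a_k,a_k].
\]
Since $L_{k+2} = 2L_{k-1}$, we have
\begin{equation}
\label{eq_a}
L_k \le a_k \le (1+\eta)L_k.
\end{equation}
The two isometries
\begin{equation}
\label{eq_iso}
(y_1,y_2,y_3) \mapsto \big(\pm(y_3+a_{k-1}+w_k),\ y_1,\ y_2\big)
\end{equation}
map $Q_{k-1}$ onto two boxes that fill $Q_k$ except for the slab $|x_1| < w_k$.

The \textit{module} $M_k$ is a finite configuration in $Q_k$ with an input line of direction $e_3$. The module $M_0$ is an absorber of level $K_0$ centered at the origin, with its root on the $x_3$-axis. We rotate it by $45^\circ$ about this axis. By (\ref{eq_fork}), some of its leaves are then not parallel to any coordinate axis.

For $k \ge 1$, take the two images of $M_{k-1}$ under (\ref{eq_iso}). Their input lines coincide and are parallel to $e_1$. We center a gate of level $k$ at the point where this line crosses the plane $x_1 = 0$. The result is $M_k$, and its input line is that of the new gate. The gate is the parent of the top gates of the two copies, or of their absorbers if $k = 1$.

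Each step increases the distance from the input line to the center of the box by at most $w_k$. So the top gate of $M_k$ lies within distance $Cw_k$ of the center of $Q_k$. This gate and its input line lie in the slab, at distance at least $u_k$ from the two smaller boxes.

\begin{proposition}\label{prop_gate}
Consider a module or an increasing union of modules, and let $T = 5\tau$. Select a set of gates such that a gate is selected if and only if it has no selected parent. Then there is a solution on $[0,T]$ in which exactly the selected gates are active. Each cluster is either one resting particle, or one source together with the particles that it sets in motion in its gate and in the two children of that gate. Different clusters stay at distance at least $2$. At time $T$, every moving particle is on a leaf of an absorber.
\end{proposition}

\begin{proof}
A signal sent by a gate of level $k$ crosses the slab of that level and follows the input line of a module of level $k-1$. On the way it stays at distance at least $2$ from all other gates and absorbers and from the paths of all other signals.

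After an emission at level $k$, the fast particles cover distances $O(L_k)$ at speeds of order $L_k^\alpha$ before they enter absorbers. We choose the constant in $\theta_k$ so that this takes less time than $\theta_k$. Since $t_k+\theta_k = t_{k-1}$, a signal has removed the switch of the child before the child's source emits. So every gate operates in one of its two modes, and it is active exactly when its parent is absent or inactive.

Every absorber that is used is hit between times $2\tau$ and $3\tau$. By Proposition~\ref{prop_dyn}, its particles stay in its ball until time $T$ and are then on the leaves. The description of the clusters follows from that of the two modes.
\end{proof}

In a finite module, the top gate has no parent and the selection is unique. In an infinite union there are two selections: all gates of even level, or all gates of odd level.

\section{Non-uniqueness of the infinite-volume limit}\label{sec_main}

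We now show that the infinite union can be made translation invariant, and that both selections are limits of the dynamics in cubes centered at the origin.

\begin{theorem}[Non-uniqueness]\label{th_main}
Let $D > 1$ and $2 < p < 3$. There are $T > 0$ and a jointly homogeneous and ergodic pair of solutions $\xi^0,\xi^1$ on $[0,T]$, with the same initial configuration, such that:
\begin{itemize}
\item[(a)] The initial configuration has positive density, speeds at most one, and distances at least $D$.
\item[(b)] Both solutions have only finite clusters, conserve the energy density, and satisfy
\begin{equation}
\label{eq_mom}
\mathbb{E}\sum_{q_i(0) \in [0,1]^3}\ \sup_{0 \le t \le T}|\dot q_i(t)|^p < \infty.
\end{equation}
\item[(c)] Their velocity distributions at time $T$ are different.
\item[(d)] Almost surely, for each $\sigma \in \{0,1\}$ there is a sequence $n_j \to \infty$ such that every particle has the same trajectory in $\xi^{(n_j)}$ as in $\xi^\sigma$ for all large $j$.
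\end{itemize}
In particular, the finite-volume solutions almost surely do not converge.
\end{theorem}

\begin{proof}
Take $\delta\Lambda \ge 2D$ and $1 < \alpha < 3/p$.

\textit{The initial state.} Translate $M_N$ so that the origin is uniformly distributed in its box, and apply a uniformly random symmetry of the cube. The origin lies in a box of level $k$ with probability
\[
\prod_{j = k+1}^{N}\Big(1-\frac{w_j}{a_{j+2}}\Big).
\]
By (\ref{eq_small}), this tends to one as $k \to \infty$, uniformly in $N$. Given this event, the position of the origin in that box and the orientation of the box are uniform. The signs in (\ref{eq_iso}) that embed it into the successive larger boxes are independent and fair.

It follows that the laws converge on bounded sets as $N \to \infty$. The limit is translation invariant, because all sides of $Q_N$ tend to infinity. Almost surely, the origin lies in nested boxes $Q_k^*$ of all levels $k \ge k_0$, and these boxes exhaust the space. Given that $k_0 \le k$, the signs above level $k$ are independent and fair. Property (a) holds by construction.

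\textit{The two solutions.} Let $\xi^\sigma$ be the solution of Proposition~\ref{prop_gate} in which the active gates are those whose level has parity $\sigma$. Its clusters are finite, and each conserves its energy. By translation invariance, the energy density can be computed by assigning the energy of each cluster to its initial center of mass. Hence it is constant in time.

A tree of level $K$ has $2^{K-j}$ edges of speed $2^{j/2}$, and $\sum_{j \le K}2^{K-j}2^{jp/2} = O(2^{Kp/2})$ because $p > 2$. So the cluster of a source in a gate of level $k$ contributes $O(L_k^{\alpha p})$ to the sum of the $p$-th powers of the maximal speeds. These gates have density at most $L_k^{-3}$. Since $\alpha p < 3$, we obtain (\ref{eq_mom}).

In $\xi^0$, the modules $M_0$ receive no signal, so at time $T$ every nonzero velocity is parallel to a coordinate axis. In $\xi^1$, all of them receive a signal, and a positive density of particles moves in diagonal directions. This proves (c).

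\textit{Dynamics in a cube.} Enclose every gate of level $k$ in its ball of radius $3u_k$, and every module $M_0$ in its ball of radius $u_0$. Call $n$ \textit{good} if the boundary of $[-n,n]^3$ is at distance at least $2$ from all these balls. For good $n$, each gate and each $M_0$ is either kept entirely or removed entirely. We claim that, in $\xi^{(n)}$, a kept gate is active exactly when its parent is removed or inactive.

Compared with Proposition~\ref{prop_gate}, the only new event is a signal sent to a removed child. Such a signal leaves the cube perpendicularly to a face. The nearest-point projection onto the cube maps all its later positions to the point of exit, and this projection does not increase distances. The point of exit is at distance at least $2$ from all kept balls and from the paths of all other signals. So the escaping signal never interacts again, and the claim follows.

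\textit{Choice of the cubes.} Fix a large integer $h$. Let $E_m$ be the event that
\begin{itemize}
\item in the coordinates of the box $Q_{m+1}^*$, the origin has $|x_1| \ge 0.9\,a_{m+3}$, and
\item the cube $[-a_{m+3},a_{m+3}]^3$ lies in $Q_{m+h}^*$.
\end{itemize}
The boxes of level $m+1$ fill most of $Q_{m+h}$, so one of them is far from its boundary. This box contains a box of level $m-h$ at one of its corners. If $h$ is a large absolute constant, both conditions hold whenever the origin lies in that corner box. Thus $E_m$ is implied by one particular choice of the $2h$ signs between levels $m-h$ and $m+h$. By independence, almost surely $E_m$ occurs for infinitely many even and infinitely many odd $m$.

Suppose that $E_m$ occurs, and let
\begin{equation}
\label{eq_win}
0.82\,a_{m+3} \le n \le 0.88\,a_{m+3}.
\end{equation}
For $k_0 \le j \le m$, the top gate of $Q_j^*$ is within distance $a_{j+2}+Cw_j$ of the origin in the maximum norm. Since $2^{-1/3} < 0.8$, this is less than $0.81\,a_{m+3}$ by (\ref{eq_small}) and (\ref{eq_a}), provided that $A$ is large. The top gate of $Q_{m+1}^*$ is at distance at least $0.89\,a_{m+3}$. So the former gates are kept and the latter is removed.

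The interval (\ref{eq_win}) contains a good $n$. Indeed, only the balls in $Q_{m+h}^*$ matter. By (\ref{eq_iso}), the centers of its boxes of level $j$ form a product set with at most $CL_m/L_j$ values of each coordinate. Every ball of level $j$ lies within distance $Cw_j$ of such a center. The number of integers in (\ref{eq_win}) that are not good is therefore at most
\[
C\sum_{j \le m+h}\frac{L_m}{L_j}\,w_j \le C\eta L_m,
\]
which is less than half the length of the interval when $A$ is large.

For this good $n$, the top gate of $Q_m^*$ is active, and the modes alternate down the chain of boxes $Q_j^*$. Any fixed box $Q_k^*$ lies in the cube when $m$ is large. Its particles then move exactly as in $\xi^\sigma$, where $\sigma$ is the parity of $m$. This proves (d).

Finally, all these properties hold for almost every ergodic component of the joint law of the hierarchy and the two solutions. We choose one such component.
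\end{proof}

The state just constructed prescribes the velocities and impact parameters exactly. This is not essential, because a gate responds only to the presence of a signal and does not pass small errors on. As a reference law we take the ideal gas, that is, the Poisson process of unit density with independent standard Gaussian velocities.

\begin{corollary}
Theorem~\ref{th_main} holds, with initial speeds at most $2$, for a state whose restriction to every bounded region is absolutely continuous with respect to the ideal gas. For hard spheres, the state can also be chosen with finite relative entropy per unit volume.
\end{corollary}

\begin{proof}
Apply the theorem with $D+1$ in place of $D$. Consider the clusters that occur in $\xi^0$, in $\xi^1$, or in $\xi^{(n)}$ with good $n$. For each $k$, only finitely many of them, up to isometry, contain particles of a gate of level $k$. Here we count $M_0$ as level zero. Each cluster depends continuously on its initial data, since for hard spheres all collisions are binary and non-grazing. Different clusters stay at distance at least $2$.

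Hence there are $0 < \varepsilon_k < 1/4$ with the following property. If the initial position and velocity of every particle of level $k$ change by at most $\varepsilon_k$, then all trajectories move by less than $1/4$, and the maximal speeds and the final velocities change by less than $1/10$. The clusters remain independent, so (b)--(d) persist.

Choose these changes independently and uniformly in the balls of radius $\varepsilon_k$. Independent marking preserves ergodicity. In a bounded region, the new state is a mixture of absolutely continuous laws, and so it is absolutely continuous.

For hard spheres, a collision of Lemma~\ref{lem_coll} has normal relative speed $V/\sqrt{2}$. Together with a flight of duration at most $T$, it multiplies small errors in positions and velocities by at most $CV$. The same holds for its time reversal. In a cluster of level $k$, every chain of successive collisions has length $O(K_k)$, and the speeds are $O(2^{K_k/2})$. For fixed $A$ we can thus take $\log(1/\varepsilon_k) = O(1+k^2)$. The particles of level $k$ have density $O(L_k^{2\alpha-3})$. By convexity of relative entropy, the entropy per unit volume is at most
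\[
C+C\sum_{k \ge 0}L_k^{2\alpha-3}\log(1/\varepsilon_k) < \infty. \qedhere
\]
\end{proof}

Both theorems extend to $d > 3$. It suffices to put identical copies of the solution in the layers $\mathbb{R}^3 \times \{z\}$, where $z$ runs over a uniformly shifted lattice $D\mathbb{Z}^{d-3}$. The layers do not interact.

\section{Discussion}\label{sec_disc}

For singular interactions in three dimensions, the existence of homogeneous solutions cannot be supplemented by a general theorem on uniqueness, on convergence of finite-volume solutions, or on conservation of energy. Low density and bounded initial velocities do not help. For uniqueness, neither do the cluster property and local absolute continuity.

Configurations with separated particles and bounded velocities belong to the classes treated in~\cite{fd,bcm12,cmp}. For the potentials of those papers, the limit exists in two dimensions, and also in three dimensions when the potential is bounded. In our construction, the dimension enters through the sum (\ref{eq_sum}), and the singularity through Lemma~\ref{lem_coll}, which must hold at arbitrarily high speeds. The following questions are not settled here.

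\begin{itemize}
\item[]
\textit{Initial states:} our states are specially built, and the one in Theorem~\ref{th_main} has long-range order. Does the limit exist for a Gibbs state of a different potential, or for independent velocities with a non-Maxwellian distribution? A proof would have to use more than bounds on density, energy and entropy.

\item[]
\textit{Other approximations:} we used cubes with free boundaries. Balls, reflecting walls, or a small noise of the same size for all particles would break some of the trees and release fast particles, which we do not control. Does any of these approximations select a limit, possibly a random one?

\item[]
\textit{Critical moment:} non-uniqueness is compatible with (\ref{eq_mom}) for every $p < 3$. This threshold is natural, since a volume $L^3$ needs a signal faster than $L$. Does a bound with $p > 3$, together with some control of the local density, imply uniqueness?
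\end{itemize}

\section{Appendix}

We prove Proposition~\ref{prop_tree} in two steps. First we find a tree with bounded overlap, ignoring the shifts $c_{e'}$ in (\ref{eq_child}). Then we adjust its lengths to separate the edges.

Both steps use one property of the directions. Among any four consecutive edges in a line of descent there are a diagonal, an exit, and a diagonal of the next fork. Up to a symmetry of the cube, their directions are $(1,1,0)$, $(1,0,0)$ and $(1,0,1)$. Hence:
\begin{equation}
\label{eq_gen}
\textrm{the primitive integer vectors along four consecutive edges generate } \mathbb{Z}^3.
\end{equation}

\subsection{A tree with bounded overlap}

\begin{lemma}\label{lem_ref}
For every $K$ there is a tree of level $K$, with all $c_{e'} = 0$, whose edges of level $k < K$ have lengths between $0.3 \cdot 2^{k/3}$ and $6 \cdot 2^{k/3}$. Any ball of radius $2^{k/3}$ meets at most $C$ of its edges of level $k$, where $C$ is an absolute constant.
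\end{lemma}

\begin{proof}
Choose $J$ with $6J \ge K$. We construct a family of trees of level $6J$ such that, for $j = J,J-1,\ldots,0$, the following holds:
\begin{quote}
all edges of level $6j$ end in $4^j\mathbb{Z}^3$, and every point of this lattice is the end of exactly $4^6$ such edges of each of the twelve types.
\end{quote}
For $j = J$ this prescribes the roots. Assume it for $j+1$. Label the $4^6$ edges with a given endpoint and type by the words $(m_1,\ldots,m_6) \in \{1,2,3,4\}^6$. For an edge with this label, give each descendant in the $i$-th generation the displacement $4^jm_i\hat v$, where $\hat v$ is the primitive integer vector in its direction. These displacements have the required lengths.

Fix a type and one of the $64$ lines of descent of length six, with direction vectors $\hat v_1,\ldots,\hat v_6$. By (\ref{eq_gen}), the homomorphism
\[
(\mathbb{Z}/4)^6 \to (\mathbb{Z}/4)^3, \qquad (m_1,\ldots,m_6) \mapsto \sum_i m_i\hat v_i,
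\]
is onto. As the starting point runs over $4^{j+1}\mathbb{Z}^3$ and the label over all words, every point of $4^j\mathbb{Z}^3$ is therefore reached exactly $64$ times.

The splitting rule commutes with the symmetries of the cube, which act transitively on the types. So each final type comes from exactly $64$ of the $12 \cdot 64$ pairs of an initial type and a line of descent. This gives $64 \cdot 64 = 4^6$ edges and completes the induction.

An edge of level $6j \le k < 6j+6$ lies within distance $C4^j$ of the end of its ancestor of level $6j+6$. The bound on overlap follows for the whole family. Any branch of level $K$ is the required tree.
\end{proof}

\subsection{Separation of the edges}

\begin{proof}[Proof of Proposition~\ref{prop_tree}]
Dilate the tree of Lemma~\ref{lem_ref} by $\Lambda$, and denote its starting points and lengths by $\bar x_e$ and $\bar\ell_e$. We keep its root and give the leaves length $4\tau$. The other lengths are chosen one at a time, in order of decreasing level, and the starting points are defined by (\ref{eq_child}). All constants in this proof, other than $C_U$, are absolute.

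\textit{Admissible lengths.} Put $z_e = x_e-\bar x_e$. For an edge of level $1 \le k < K$ we take
\begin{equation}
\label{eq_len}
\ell_e = \bar\ell_e-z_e \cdot v_e+s_e, \qquad 0 \le s_e \le \epsilon\Lambda\lambda^{2k}.
\end{equation}
Its children then have $z_{e'} = P_ez_e+s_ev_e+c_{e'}$, where $P_e$ is the orthogonal projection onto $v_e^\perp$. By (\ref{eq_gen}), a product of four consecutive projections has norm less than one. There are finitely many such products, so their norms are at most some $0 < \kappa < 1$.

Fix $\lambda > 1$ with $\kappa\lambda^8 < 1$ and $\lambda^2 \le 2^{1/3}$. For $\Lambda \ge C_U/\epsilon$, summing a geometric series gives $|z_e| \le C\epsilon\Lambda\lambda^{2k}$ at level $k$. We fix $\epsilon$ so small that $|z_e|+\epsilon\Lambda\lambda^{2k} \le \bar\ell_e/10$. Properties (i) and (ii) now hold for every choice of the numbers $s_e$ in (\ref{eq_len}). It remains to obtain (iii).

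\textit{Edges in one fork.} Of two non-adjacent edges in a fork, at least one is an exit. Use the coordinate along $v'$, measured from the entry, with the sign that makes it positive on this exit. On the exit it is at least $\ell/\sqrt{2}-2C_U$, where $\ell$ is the length of the parent diagonal. On the edges of the fork that are not adjacent to the exit, it is at most $2C_U$. So (iii) holds for such pairs if $\delta$ is small and $\Lambda$ is large.

\textit{Other pairs.} Let $e$ and $f$ be non-adjacent edges that are not in one fork. Let $e$ have level $k$, and let $f$ have level at least $k$. Choose a unit vector $\nu$ perpendicular to $v_e$ and $v_f$, depending only on these two directions. The distance between the edges is at least $|\Delta|$, where by (\ref{eq_child})
\begin{equation}
\label{eq_delta}
\Delta = \nu \cdot (x_e-x_f) = \mathrm{const}+\sum_g \pm(\nu \cdot v_g)\,\ell_g.
\end{equation}
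The sum runs over the edges strictly between $e$ and $f$ on the path that joins them in the tree. Each of them is an ancestor of $e$ or of $f$.

Some coefficient in (\ref{eq_delta}) is nonzero. Otherwise the whole path, including $e$ and $f$, would be parallel to the plane $\nu^\perp$. Two adjacent edges span the plane of the collision at their node, so all nodes of the path would have parallel collision planes. They would then belong to one fork, contrary to our assumption.

Moreover, a nonzero coefficient occurs at a level at most $k+3$. If the sum includes the three nearest ancestors of $e$, this follows from (\ref{eq_gen}) and $\nu \cdot v_e = 0$. If it does not, all edges in the sum have level at most $k+2$.

Among the edges with a nonzero coefficient, let $g$ be the one whose length is chosen last, and assign the pair $(e,f)$ to $g$. The level $j$ of $g$ satisfies $k < j \le k+3$. When $s_g$ is chosen, all other terms in (\ref{eq_delta}) are known. The coefficient $\nu \cdot v_g$ belongs to a fixed finite set of nonzero numbers. So the requirement $|\Delta| \ge \delta\Lambda\lambda^k$ excludes an interval of values of $s_g$ of length at most $C\delta\Lambda\lambda^j$.

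\textit{Counting the restrictions.} Fix an edge $g$ of level $j$. In a pair assigned to $g$, one edge is among the at most $14$ descendants of $g$ in the next three generations. The other edge has level at least $j-3$. For all admissible choices, the $\delta\Lambda\lambda^j$-neighborhoods of these descendants lie in a fixed ball $B$ of radius $C\Lambda 2^{j/3}$. A pair needs no restriction unless its other edge can meet $B$.

Let $J > j$ be the smallest integer for which $\delta\Lambda\lambda^J$ exceeds the diameter of $B$. Then $J \le C(j+\log(1/\delta))$. At each level from $j-3$ to $J$, at most $C$ edges can meet $B$, whatever the remaining choices. This follows from Lemma~\ref{lem_ref} and the bound on $z_e$.

The edges of level greater than $J$ are already fixed. They satisfy (iii) among themselves, because their pairs lie in one fork or were assigned to earlier edges. Those that meet $B$ are therefore pairwise adjacent, and there are at most three of them.

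The excluded values of $s_g$ thus have total length at most
\[
C\delta\big(j+\log(1/\delta)\big)\Lambda\lambda^j.
\]
If $\delta$ is a sufficiently small absolute constant, this is less than $\epsilon\Lambda\lambda^{2j}$ for every $j \ge 1$. Hence an admissible value of $s_g$ exists at each step, and the resulting tree satisfies (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{alexander} R.~Alexander. Time evolution for infinitely many hard spheres. \textit{Commun. Math. Phys.} 49 (1976), 217--232.

\bibitem{bn} A.~Bressan and T.~Nguyen. Non-existence and non-uniqueness for multidimensional sticky particle systems. \textit{Kinet. Relat. Models} 7 (2014), 205--218.

\bibitem{bcm12} P.~Butt\`a, G.~Cavallaro and C.~Marchioro. Time evolution of two dimensional systems with infinitely many particles mutually interacting via very singular forces. \textit{J. Stat. Phys.} 147 (2012), 412--423.

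\bibitem{bcm15} P.~Butt\`a, G.~Cavallaro and C.~Marchioro. \textit{Mathematical Models of Viscous Friction}. Lecture Notes in Mathematics 2135, Springer, 2015.

\bibitem{cmp} E.~Caglioti, C.~Marchioro and M.~Pulvirenti. Non-equilibrium dynamics of three-dimensional infinite particle systems. \textit{Commun. Math. Phys.} 215 (2000), 25--43.

\bibitem{depauw} N.~Depauw. Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan. \textit{C. R. Math. Acad. Sci. Paris} 337 (2003), 249--252.

\bibitem{df} R.~L.~Dobrushin and J.~Fritz. Non-equilibrium dynamics of one-dimensional infinite particle systems with a hard-core interaction. \textit{Commun. Math. Phys.} 55 (1977), 275--292.

\bibitem{dx} S.~Dostoglou and J.~Xue. Macroscopic non-uniqueness and limits of Hamiltonian dynamics. arXiv:1508.07326.

\bibitem{ft} E.~Fredkin and T.~Toffoli. Conservative logic. \textit{Int. J. Theor. Phys.} 21 (1982), 219--253.

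\bibitem{fd} J.~Fritz and R.~L.~Dobrushin. Non-equilibrium dynamics of two-dimensional infinite particle systems with a singular interaction. \textit{Commun. Math. Phys.} 57 (1977), 67--81.

\bibitem{lanford68} O.~E.~Lanford. The classical mechanics of one-dimensional systems of infinitely many particles. I. An existence theorem. \textit{Commun. Math. Phys.} 9 (1968).

\bibitem{lanford75} O.~E.~Lanford. Time evolution of large classical systems. In \textit{Dynamical Systems, Theory and Applications}, Lecture Notes in Physics 38, Springer, 1975, 1--111.

\bibitem{mpp} C.~Marchioro, A.~Pellegrinotti and E.~Presutti. Existence of time evolution for $\nu$-dimensional statistical mechanics. \textit{Commun. Math. Phys.} 40 (1975), 175--185.

\bibitem{pl} J.~P\'erez Laraudogoitia. A beautiful supertask. \textit{Mind} 105 (1996), 81--83.

\bibitem{ss} R.~Siegmund-Schultze. On non-equilibrium dynamics of multidimensional infinite particle systems in the translation invariant case. \textit{Commun. Math. Phys.} 100 (1985), 245--265.

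\bibitem{sinai} Ya.~G.~Sinai. Construction of cluster dynamics for dynamical systems of statistical mechanics. \textit{Vestnik Moskov. Univ. Ser. I Mat. Mekh.} 29 (1974).

\end{thebibliography}

\end{document}
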